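\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\gL}{\Lambda}
\newcommand{\gl}{\lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\ad}{\cdot_{\rm ad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\YD}{{}^H_H\mathcal{YD}}
\newcommand{\noin}{\noindent}

\begin{document}

\title[Burnside's theorem for Hopf algebras]{Burnside's theorem for semisimple Hopf algebras via braidings}
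\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cohen and Westreich that quasitriangular semisimple Hopf algebras of dimension $p^aq^b$ are solvable. We show that a minimal normal left coideal subalgebra centralizes itself as a Yetter--Drinfeld module, and solvability follows at once.

The proof makes no use of an $R$-matrix. Thus every semisimple Hopf algebra of dimension $p^aq^b$ over a field of characteristic $0$ is solvable, with a solvable series through any given normal left coideal subalgebra. Normality, which is omitted in the original statement, is needed already for $kS_3.$
\end{abstract}

\maketitle

\section*{Introduction}

In a semisimple Hopf algebra $H$ the role of normal subgroups is played by normal left coideal subalgebras. A finite group is solvable exactly when the minimal normal subgroups of all its quotients are abelian. One may therefore try to prove that $H$ is solvable by looking at one minimal normal left coideal subalgebra at a time.

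Cohen and Westreich \cite{cw} defined solvability of $H$ in terms of integrals of left coideal subalgebras; see \cite{ght} for examples. Their main theorem says that $H$ is solvable if it is quasitriangular of dimension $p^aq^b.$ Its proof takes two theorems of Burnside type from \cite{cwjpaa} and continues by induction, with several cases depending on a central grouplike element of the Drinfeld double. These cases require an injectivity criterion for quotient maps, an extension theorem, and the construction of an $R$-matrix on a Hopf subalgebra. Earlier, Etingof, Nikshych and Ostrik \cite{eno} had proved a $p^aq^b$ theorem for fusion categories, for a different notion of solvability.

Here we regard a normal left coideal subalgebra $N$ as a commutative algebra in the category of Yetter--Drinfeld modules, and take ``abelian'' to mean that the square of the braiding is the identity on $N\ot N.$ This property does not involve an $R$-matrix, and it can be checked after applying a braided tensor functor. The induction and its auxiliary results are then no longer needed. What remains is Burnside's counting argument, which we give in full, and one grading of $N.$ We use neither the theorems of \cite{cwjpaa,cw,eno} just mentioned nor Burnside's theorem for groups. The standard facts that we do use are listed in Section 1, and none of them concerns solvability or dimension $p^aq^b.$

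\medskip
Section 2 contains the counting argument (Proposition \ref{fixed}) and its consequence:

\medskip\noin{\bf Theorem \ref{algebra}}.
Let $A$ be a commutative Frobenius algebra in an integral braided fusion category of dimension $p^aq^b.$ If the only subalgebras of $A$ are $\one$ and $A,$ then $A$ centralizes itself.

\medskip
In Section 3 we return to Hopf algebras and deduce:

\medskip\noin{\bf Theorem \ref{burnside}}.
Let $H$ be a semisimple Hopf algebra of dimension $p^aq^b$ over a field $k$ of characteristic $0.$ Then $H$ is solvable. Moreover, every chain of normal left coideal subalgebras of $H$ can be refined to a solvable series from $k$ to $H.$

\medskip
We have not found this statement in the literature without the assumption of quasitriangularity. In \cite{cw} the series is said to pass through an arbitrary left coideal subalgebra, although only normal ones occur in the proof. Example \ref{s3} shows that the assertion is false without normality.

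Several ideas are borrowed. Burnside's counting was adapted to $S$-matrices in \cite[\S7]{eno} and to quasitriangular Hopf algebras in \cite[\S4]{cwjpaa}. Proposition \ref{fixed} combines these two versions, using a relative form of the Kac--Zhu class equation \cite{zh}. Hopf quotients, or more generally fusion subcategories, are described by commutative algebras in \cite{dmno}. Removing a maximal Tannakian subcategory follows the construction of the core in \cite[\S5]{dgno}. Natale \cite{na} proved that the core of an integral weakly group-theoretical braided category is pointed, and the first case in the proof of Theorem \ref{algebra} is close to her result. The second case uses a familiar computation for strongly graded rings \cite{da}.

\section{Preliminaries}

We fix a field $k$ of characteristic $0$ and distinct primes $p,q.$ The exponents in $p^aq^b$ are arbitrary non-negative integers.

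Let $H$ be a semisimple Hopf algebra over $k,$ with adjoint action $h\ad x=\sum h_1xS(h_2).$ Let $\gl$ be the character of the regular representation divided by $\dim H.$ By \cite{lr1,lr2}, $S^2=\id$ and $\gl$ is a two-sided integral of $H^*.$

A subalgebra $N$ with $\Delta(N)\subset H\ot N$ is a {\it left coideal subalgebra}. Such an $N$ is semisimple and $H$ is free over it \cite[Th.~5.2, Th.~6.1]{sk}. Its {\it integral} $\gL_N$ is the central primitive idempotent of $N$ belonging to the counit $\gep,$ so that $N^+=N\cap\ker\gep$ equals $N(1-\gL_N).$ We call $N$ {\it normal} if $H\ad N\subset N,$ and {\it minimal normal} if it is minimal among the normal ones other than $k.$ By \cite{ma,sk,ta}, the map
\begin{equation}\label{corr}N\longmapsto HN^+\end{equation}
is an isomorphism from the ordered set of normal left coideal subalgebras onto that of Hopf ideals. The quotient $H//N=H/HN^+$ is semisimple of dimension $\dim H/\dim N.$

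\medskip
In a tensor category with braiding $c,$ put $\mu_{X,Y}=c_{Y,X}c_{X,Y}.$ The objects $X$ and $Y$ {\it centralize} each other if $\mu_{X,Y}=\id,$ and $X$ is {\it transparent} if it centralizes all objects. The hexagon axioms give, for scalars $\zeta,\xi,$
\begin{equation}\label{hex}
\mu_{X,Y}=\zeta\id,\quad\mu_{X,W}=\xi\id\quad\Longrightarrow\quad\mu_{X,Y\ot W}=\zeta\xi\id.
\end{equation}
Hence the largest subobject of an algebra that centralizes some given objects is a subalgebra. Subalgebras always contain the unit $\one.$

An algebra $A$ with multiplication $m$ is {\it Frobenius} if there is a morphism $\gl:A\to\one$ for which the form $\gl m$ is non-degenerate, that is, induces an isomorphism $A\to A^*.$ It is {\it commutative} if $mc_{A,A}=m.$ In that case $m\mu_{A,A}=m,$ so for subobjects $X,Y\subset A,$
\begin{equation}\label{mono}
m\text{ is injective on }X\ot Y\quad\Longrightarrow\quad X\text{ centralizes }Y.
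\end{equation}

Our main example is the category $\YD$ of finite-dimensional Yetter--Drinfeld modules. With the adjoint action and the coaction $\Delta,$ $H$ is an algebra in $\YD.$ Its subalgebras there are precisely the normal left coideal subalgebras, and the braiding on $H\ot H$ is
$$c(x\ot y)=\sum(x_1\ad y)\ot x_2.$$

\begin{lemma}\label{basic}
Let $N$ be a normal left coideal subalgebra of $H.$

\medskip\noin (i) The integral $\gL_N$ is central in $H.$

\medskip\noin (ii) $N$ is a commutative Frobenius algebra in $\YD,$ with form $\gl(xy).$

\medskip\noin (iii) If $N$ centralizes itself, then $x\ad y=\gep(x)y$ for all $x,y\in N.$
\end{lemma}
\begin{proof}
(i) The two-sided ideal $HN^+=H(1-\gL_N)$ is generated by a central idempotent $e,$ and $e=e(1-\gL_N)=1-\gL_N.$

\medskip\noin (ii) We have $mc(x\ot y)=\sum x_1yS(x_2)x_3=xy.$ The map $\gl$ is colinear because it is an integral, and it is $H$-linear because it is a trace and $S^2=\id.$ The radical of the form is an ideal of the semisimple algebra $N,$ so it is generated by an idempotent $e.$ Then $\dim eH=\gl(e)\dim H=0,$ so $e=0.$

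\medskip\noin (iii) Since $(\gep\ot\id)c=\id\ot\gep,$ we have
$$(\gep\ot\id)c^2(x\ot y)=(\id\ot\gep)c(x\ot y)=x\ad y.$$
If $c^2=\id$ on $N\ot N,$ the left side is $\gep(x)y.$
\end{proof}

From here to the end of Section 2, $k$ is algebraically closed. A {\it category} will mean an integral braided fusion category, and a {\it subcategory} a fusion subcategory. For instance, $\YD$ is a category of dimension $(\dim H)^2.$ We write $d_X$ for the Frobenius--Perron dimension of $X,$ and $[X:Y]$ for the multiplicity of a simple object $Y$ in $X.$ The element $R_\cC=\sum_{X\in\Irr\cC}d_XX$ of the Grothendieck ring has dimension $\dim\cC$ and satisfies
\begin{equation}\label{reg}XR_\cC=R_\cC X=d_XR_\cC\qquad(X\in\cC).\end{equation}
A category is {\it pointed} if its simple objects are invertible. It is {\it Tannakian} if it has a braided tensor functor to vector spaces. We use the following facts.

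\medskip\noin {\bf (F1)} The dimension of a subcategory of $\cC$ divides $\dim\cC$ \cite[Prop.~8.15]{eno1}.

\medskip\noin {\bf (F2)} A category has a ribbon structure $\theta$ whose quantum dimensions are the $d_X.$ One has $\theta_{X\ot Y}=(\theta_X\ot\theta_Y)\mu_{X,Y}.$ For simple $X$ the scalar $\theta_X$ is a root of unity, and it equals $c_{X,X}$ if $X$ is invertible. The trace $s_{X,Y}$ of $\mu_{X,Y}$ is symmetric in $X$ and $Y.$ For simple $X,$ the map $Y\mapsto s_{X,Y}/d_X$ is a homomorphism on the Grothendieck ring, so its values are algebraic integers. See \cite[Prop.~8.23, 8.24]{eno1} and \cite[\S\S8.10, 8.13, 8.18]{egno}.

\medskip\noin {\bf (F3)} The Drinfeld center $\cZ(\cC)$ is a category containing $\cC.$ The dimensions of its simple objects divide $\dim\cC$ \cite[Lemma 1.2]{eg}. The centralizer $\cD'$ of a subcategory $\cD$ in $\cZ(\cC)$ has dimension $(\dim\cC)^2/\dim\cD$ \cite[Th.~3.2]{mu2}. The objects of $\cC'$ are those whose half-braiding is the inverse braiding, so the forgetful functor $F:\cZ(\cC)\to\cC$ restricts to an equivalence $\cC'\to\cC.$

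\medskip\noin {\bf (F4)} A pointed category with $c_{\tau,\tau}=\id$ for all simple $\tau$ is Tannakian \cite[\S8.4]{egno}.

\medskip\noin {\bf (F5)} Let $\cE$ be a Tannakian subcategory of $\cB$ consisting of transparent objects. Then $\cB$ is braided equivalent to the category $\cM^G$ of equivariant objects, for a finite group $G$ acting on a category $\cM$ by braided autoequivalences. Here $\dim\cB=|G|\dim\cM,$ and $\cE$ consists of the objects that become multiples of $\one$ in $\cM.$ Every $Y\in\cM$ is a summand of the equivariant object $\bigoplus_{g\in G}g(Y).$ See \cite{br,mu1} and \cite[\S4]{dgno}.

\section{Burnside's argument for braided categories}

In the next proof the object $X$ plays the part of Burnside's conjugacy class of prime power size, and $Y$ that of a representation on which this class acts by scalars.

\begin{proposition}\label{fixed}
Let $\cM$ be a category of dimension $p^aq^b,$ and let $P$ be its group of isomorphism classes of invertible objects. If $P$ acts freely on $\Irr\cM$ by tensor product, then $\cM$ is pointed.
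\end{proposition}
\begin{proof}
Suppose not. By (F1) the hypotheses pass to subcategories, so we may assume that every proper subcategory of $\cM$ lies in the pointed subcategory $\cP$ spanned by $P.$

\medskip
We first choose $X.$ Consider the centralizers $\cM'\subset\cP'$ in $\cZ(\cM).$ By \eqref{reg}, $R_{\cM'}R_{\cP'}=(\dim\cM)R_{\cP'}.$ Applying $F$ and using \eqref{reg} again gives $(\dim\cP')R_\cM=(\dim\cM)F(R_{\cP'}).$ Comparing the coefficients of $\one,$ we get from (F3) the class equation
$$\frac{\dim\cM}{|P|}=1+\sum_{X\in\Irr\cP'\setminus\Irr\cM'}d_X\,[F(X):\one].$$
The left side is a divisor of $\dim\cM$ greater than $1,$ so we may suppose that $q$ divides it. Then some simple $X$ in $\cP'$ but not in $\cM'$ has dimension prime to $q.$ By (F3), $d_X$ is a power of $p,$ possibly $1.$

\medskip
Next we choose $Y.$ For $Y\in\Irr\cM,$ put
$$\alpha_Y=\frac{s_{X,Y}}{d_Xd_Y}=\sum_{W\in\Irr\cZ(\cM)}\frac{[X\ot Y:W]\,d_W}{d_Xd_Y}\cdot\frac{\theta_W}{\theta_X\theta_Y}.$$
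This is an average, with positive rational weights, of the eigenvalues of $\mu_{X,Y},$ and these are roots of unity. Let $h$ be the homomorphism $Y\mapsto s_{X,Y}/d_X.$ Since $X\notin\cM',$ some $\alpha_Y$ differs from $1,$ that is, $h(Y)\ne d_Y.$ So \eqref{reg} forces $h(R_\cM)=0.$ Since $X\in\cP',$ we have $h=1$ on $P,$ so $d_Yh(Y)$ is constant on $P$-orbits. All orbits have size $|P|,$ and hence
$$0=\frac{h(R_\cM)}{|P|}=1+\sum_Yd_Yh(Y),$$
where $Y$ runs over representatives of the orbits of non-invertible simple objects. As $1/p$ is not an algebraic integer, one of these $Y$ has $p\nmid d_Y$ and $h(Y)\ne0.$

\medskip
For this $Y,$ both $d_X\alpha_Y$ and $d_Y\alpha_Y$ are algebraic integers by (F2), and $d_X,d_Y$ are coprime. So $\alpha_Y$ is a non-zero algebraic integer. Its conjugates in $\mathbb C$ have absolute value at most $1$ and their product is a non-zero integer, so they all have absolute value $1.$ Therefore the averaged roots of unity coincide, and $\mu_{X,Y}=\zeta\id$ with $\zeta^n=1$ for some $n\ge1.$

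By \eqref{hex}, $Y^{\ot n}$ centralizes $X.$ The objects of $\cM$ that centralize $X$ form a proper subcategory, so $Y^{\ot n}\in\cP.$ Thus $Y\ot Y^*,$ being a summand of $Y^{\ot n}\ot(Y^{\ot n})^*,$ lies in $\cP.$ It contains $\one$ only once and $d_Y>1,$ so it contains an invertible object $\tau\not\cong\one.$ Then $\tau\ot Y\cong Y,$ which contradicts freeness.
\end{proof}

Invertible objects define a grading on every algebra, and for a minimal algebra only two extremes are possible.

\begin{theorem}\label{algebra}
Let $A$ be a commutative Frobenius algebra in an integral braided fusion category $\cB$ of dimension $p^aq^b.$ If the only subalgebras of $A$ are $\one$ and $A,$ then $A$ centralizes itself.
\end{theorem}
\begin{proof}
By (F1) we may assume that $A$ generates $\cB.$ Let $\cE$ be maximal among the Tannakian subcategories of $\cB$ consisting of transparent objects, and write $\cB=\cM^G$ as in (F5). The forgetful functor $\cB\to\cM$ is a faithful braided tensor functor, so it suffices to show that $A$ centralizes itself in $\cM.$ There $A$ is a commutative Frobenius algebra that generates $\cM,$ and its only $G$-stable subalgebras are $\one$ and $A.$

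Let $P$ be the group of invertible objects of $\cM.$ For $\tau\in P$ and simple $Y,$ the object $\tau\ot Y$ is simple, so $\mu_{\tau,Y}$ is a non-zero scalar. Call the function $\tau\mapsto\mu_{\tau,Y}$ the {\it degree} of $Y.$ By \eqref{hex} degrees multiply under tensor product, so $A=\bigoplus_\phi A_\phi$ is a graded algebra. The subalgebra $A_1$ is the largest subobject of $A$ centralizing $P.$ It is $G$-stable, because $G$ preserves the braiding and permutes $P.$ Hence $A_1=A$ or $A_1=\one.$

\medskip
Suppose that $A_1=A.$ Since $A$ generates $\cM,$ every $\tau\in P$ is transparent. By (F2), $\tau\mapsto\theta_\tau=c_{\tau,\tau}$ is then a $G$-invariant character of $P.$ By (F4) its kernel spans a Tannakian subcategory $\cP_0.$ The subcategory $\cP_0^G$ of $\cB$ is transparent and contains $\cE,$ and it is Tannakian because it has a braided tensor functor to $\cP_0.$ So $\cP_0^G=\cE.$ For $\tau$ in the kernel this gives $\bigoplus_gg(\tau)\in\cE,$ and so $\tau\cong\one.$

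If now $\tau\in P$ and $\tau\ot Y\cong Y$ with $Y$ simple, then $\theta_Y=\theta_\tau\theta_Y$ (compare \cite[Prop.~2.6]{eno}). Hence $\theta_\tau=1$ and $\tau\cong\one.$ By Proposition \ref{fixed}, $\cM$ is pointed. All its objects are therefore transparent, and $A$ centralizes itself.

\medskip
Suppose that $A_1=\one,$ and let $A_\phi\ne0.$ The form $\gl m$ is non-degenerate, and it vanishes on $A_\phi\ot A_\psi$ unless $\psi=\phi^{-1}.$ So $m:A_\phi\ot A_{\phi^{-1}}\to A_1=\one$ is non-zero and has a section $u.$ Then
$$(\id\ot m)(u\ot\id):A\longrightarrow A_\phi\ot A$$
is a left inverse of $m:A_\phi\ot A\to A.$ Indeed, writing symbolically $u=\sum u'\ot u'',$ we have for $x$ in $A_\phi$ and $y$ in $A,$
$$\sum u'\ot u''(xy)=\sum u'\ot(u''x)y=\sum u'(u''x)\ot y=x\ot y.$$
The middle equality holds because $m$ maps $A_{\phi^{-1}}\ot A_\phi$ into $\one.$ Apart from this, only $mu=\id$ and the associativity and unit axioms are used, so the computation is an identity of morphisms in $\cM.$ By \eqref{mono}, every $A_\phi$ centralizes $A,$ and hence so does $A.$
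\end{proof}

\section{Solvability for Hopf algebras of dimension $p^aq^b$}

The field $k$ is again an arbitrary field of characteristic $0.$ We recall the definition from \cite{cw}.

\begin{definition}\label{ds}
Left coideal subalgebras $N_0\subset N_1\subset\dots\subset N_t$ of $H$ form a {\it solvable series} from $N_0$ to $N_t$ if the following hold for each $i<t.$

\medskip\noin (i) $\gL_{N_i}$ is central in $N_{i+1}.$

\medskip\noin (ii) $(x\ad y)\gL_{N_i}=\gep(x)y\gL_{N_i}$ whenever $x,y\in N_{i+1}.$

\medskip\noin One calls $H$ {\it solvable} if there is such a series from $k$ to $H.$
\end{definition}

Any left coideal subalgebra is a solvable series by itself, so asking for a series through it has content only when the ends are prescribed. In the proof given in \cite{cw} the ends are $k$ and $H.$ Such a series need not exist for a subalgebra that is not normal.

\begin{example}\label{s3}
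Let $H=kS_3,$ which is quasitriangular of dimension $2\cdot3,$ and let $N=k\langle(12)\rangle.$ The left coideal subalgebras of $H$ are the group algebras of subgroups, so the only one properly containing $N$ is $H.$ But $\gL_N=\frac12(1+(12))$ is not central in $H.$ Hence no solvable series from $k$ to $H$ contains $N.$
\end{example}

The following is the analogue of the fact that a minimal normal subgroup of a group of order $p^aq^b$ is abelian. For algebraically closed $k,$ which is the standing assumption in \cite{cw}, only the first sentence of the proof is needed.

\begin{proposition}\label{minimal}
Let $H$ be semisimple of dimension $p^aq^b,$ and let $N$ be a minimal normal left coideal subalgebra of $H.$ Then $x\ad y=\gep(x)y$ for all $x,y\in N.$
\end{proposition}
\begin{proof}
If $k$ is algebraically closed, then $N$ centralizes itself by Lemma \ref{basic}(ii) and Theorem \ref{algebra}, and Lemma \ref{basic}(iii) gives the result.

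\medskip
In general, extend scalars to the algebraic closure $K.$ The Galois group permutes the minimal normal left coideal subalgebras of $H\ot K$ contained in $N\ot K.$ The algebra they generate is thus defined over $k,$ and by minimality it is $N\ot K.$ So it suffices to show that any two of them, $L$ and $M,$ centralize each other, for then $N\ot K$ centralizes itself.

The largest subobject of $M$ centralizing $L$ is a subalgebra. If it is $M$ we are done, so suppose that it is $K.$ By Lemma \ref{basic}(ii) there is a morphism of Yetter--Drinfeld modules $f:L\to M$ with $\gl(xy)=\gl(f(x)y)$ for $x\in L,\ y\in M.$ Since $L$ centralizes itself, $f(L)$ centralizes $L,$ and so $f(L)\subset K.$ Taking $y=1$ gives $f(x)=\gl(x),$ whence $\gl(xy)=\gl(x)\gl(y).$ If now $\sum x_iy_i=0$ with $x_i\in L,\ y_i\in M,$ then
$$\sum\gl(xx_i)\gl(y_iy)=\sum\gl(xx_iy_iy)=0\qquad(x\in L,\ y\in M).$$
By non-degeneracy $\sum x_i\ot y_i=0.$ So $L$ centralizes $M$ by \eqref{mono}.
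\end{proof}

The main theorem follows by applying this to the quotients of $H.$

\begin{theorem}\label{burnside}
Let $H$ be a semisimple Hopf algebra of dimension $p^aq^b$ over a field $k$ of characteristic $0.$ Then $H$ is solvable. Moreover, every chain of normal left coideal subalgebras of $H$ can be refined to a solvable series from $k$ to $H.$
\end{theorem}
\begin{proof}
Refine the given chain to a maximal chain
$$k=N_0\subsetneq N_1\subsetneq\dots\subsetneq N_t=H$$
of normal left coideal subalgebras. Condition (i) of Definition \ref{ds} holds by Lemma \ref{basic}(i).

Let $\pi:H\to H//N_i$ be the projection. Then $\pi(N_{i+1})$ is a normal left coideal subalgebra of $H//N_i,$ and the corresponding Hopf ideal is $HN_{i+1}^+/HN_i^+.$ By \eqref{corr} for $H$ this is a minimal non-zero Hopf ideal. So by \eqref{corr} for $H//N_i,$ the subalgebra $\pi(N_{i+1})$ is minimal normal. Since $\dim(H//N_i)$ divides $p^aq^b,$ Proposition \ref{minimal} gives, for all $x,y\in N_{i+1},$
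$$x\ad y-\gep(x)y\in\ker\pi=H(1-\gL_{N_i}).$$
Multiplying on the right by $\gL_{N_i}$ yields condition (ii).
\end{proof}

\end{document}
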